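\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\hh}{\mathfrak h}
\newcommand{\fA}{\mathfrak A}
\newcommand{\mO}{\mathcal O}
\newcommand{\rB}{{\rm B}}
\newcommand{\rP}{{\rm P}}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\kp}{\kappa}
\newcommand{\vi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\intT}{\int_{-\pi}^{\pi}\frac{\dd k}{2\pi}\,}
\newcommand{\intH}{\int_{0}^{\pi}\frac{\dd k}{2\pi}\,}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{An elementary proof of the decay of the emptiness formation
probability in the nonequilibrium XY chain with an impurity}
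\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Aschbacher's theorem on the
exponential decay of the emptiness formation probability in the
nonequilibrium steady state of the isotropic XY chain with a local magnetic
field. The steady state is read off from an explicit propagator, and the
correlation determinant is estimated by the tangent line inequality for the
logarithm. No theorem from scattering theory or Toeplitz theory is used.
The argument also gives a lower bound with the same rate.
\end{abstract}

\section{Introduction}

The XY chain of Lieb {\it et al.} \cite{LSM} is equivalent to a gas of free
fermions, and its correlations can therefore be computed even far from
equilibrium. A basic example is the emptiness formation probability (EFP),
the probability $\rP(n)$ of finding no fermion on $n$ consecutive sites. For
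ground states and thermal states, its behavior at large $n$ has been studied
by means of Toeplitz determinants, see Shiroishi {\it et al.} \cite{STN} and
Franchini and Abanov \cite{FA}.

If the two ends of the chain are prepared at different temperatures, the
system approaches a nonequilibrium steady state (NESS) in the sense of
Ruelle \cite{R}. The translation invariant NESS was found by Araki and Ho
\cite{AH} and by Aschbacher and Pillet \cite{AP}. Aschbacher \cite{A} added a
magnetic field at one site of the isotropic chain and proved that
$\rP(n)=\mO(\e^{-\Gamma n})$ with an explicit rate $\Gamma$. His proof, the
only one known to us, has two parts. The first constructs the NESS from the
Kato-Rosenblum theorem, spectral results of Hume and Robinson \cite{HR}, the
state of \cite{AP}, and wave operators computed by stationary scattering
theory. The second analyzes a Toeplitz plus Hankel determinant with the
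theorems of Hartman-Wintner, Gohberg-Feldman, and Peller, and with both limit
theorems of Szeg\H o.

In this paper, we replace both parts by direct arguments and obtain
$\log\rP(n)=-\Gamma n+\mO(1)$ for all the parameter values of \cite{A}. First,
the reflection amplitude of the impurity is a rational function on the whole
circle, so a single residue gives the propagator. In each reservoir, the
propagator is a free wave packet, whose large time limit follows from an
integration by parts. Second, we compare each eigenvalue $\lambda$ of the
correlation matrix with each value $\mu$ of the Toeplitz symbol by means of
\begin{equation}\label{tangent}
\frac{\lambda-\mu}{\lambda}\le\log\lambda-\log\mu\le\frac{\lambda-\mu}{\mu},
\qquad \lambda,\mu>0 .
\end{equation}
An average of \eqref{tangent} controls the Hankel term and the two ends of the
string in one step.

The rate, the bound state, the residue \eqref{residue}, and the Toeplitz plus
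Hankel structure all appear in \cite{A}, and we derive them anew. Our
propagator is a lattice analog of the one for the $\delta$-potential in Gaveau
and Schulman \cite{GS}. Steady states near a defect have been computed from
explicit eigenfunctions by Ljubotina {\it et al.} \cite{LSP} and Gouraud
{\it et al.} \cite{GLS}, and the correlation matrix is written in terms of
scattering states in Fraenkel and Goldstein \cite{FG}. The average of
\eqref{tangent} is a form of Klein's trace inequality, see Carlen \cite{C}. For
the use of convexity in theorems of Szeg\H o type, see Berezin \cite{B},
Laptev and Safarov \cite{LS}, and Camper and Mitkovski \cite{CM}. Our
contribution is the reduction of the theorem to the three elementary lemmas
below.

Section \ref{sec:setting} describes the model and constructs the NESS, and
Section \ref{sec:asymptotics} completes the proof of the main theorem.
Appendix \ref{app:qf} fixes the conventions for quasifree states.
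Appendix \ref{app:prefactor} is a supplement which shows that
$\e^{\Gamma n}\rP(n)$ has a strictly positive limit.

\section{Nonequilibrium setting}
\label{sec:setting}

Let $\hh:=\ell^2(\Z)$, with Kronecker basis $\{\delta_x\}$ and with a scalar
product which is antilinear in the first argument. The matrix entries of an
operator $s$ on $\hh$ are written $s(x,y):=(\delta_x,s\delta_y)$. For a fixed
integer $N\ge0$, the chain is divided into the sample
$\Z_{\mathcal S}:=\{|x|\le N\}$ and the reservoirs $\Z_L:=\{x<-N\}$ and
$\Z_R:=\{x>N\}$. We set $\N:=\{1,2,\dots\}$ and equip $\T:=\R/2\pi\Z$ with the
measure $\dd k/2\pi$.

\begin{definition}[Observables and dynamics]
Let $\fA$ be the CAR algebra generated by the annihilation and creation
operators $a(f)$ and $a^\ast(f)$ with $f\in\hh$. For $\kp>0$, the XY
Hamiltonian and the magnetic Hamiltonian are
\begin{equation}
(hf)(x):=\tfrac12\big(f(x-1)+f(x+1)\big),\qquad
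h_\rB f:=hf+\kp f(0)\delta_0 .
\end{equation}
The dynamics is the group of $\ast$-automorphisms determined by
$\tau_\rB^t(a(f)):=a(\e^{\ii th_\rB}f)$.
\end{definition}

\begin{definition}[Initial state]
Let $0<\beta_L\le\beta_R<\infty$, and let $h_\alpha$ be the compression of $h$
to $\ell^2(\Z_\alpha)$ for $\alpha=L,R$. The initial state $\omega_0$ is the
quasifree state (see Appendix \ref{app:qf}) with density
\begin{equation}\label{s0}
s_0:=(1+\e^{-\beta_Lh_L})^{-1}\oplus\tfrac12\oplus(1+\e^{-\beta_Rh_R})^{-1}
\end{equation}
on $\ell^2(\Z_L)\oplus\ell^2(\Z_{\mathcal S})\oplus\ell^2(\Z_R)$.
\end{definition}

\begin{definition}[NESS and EFP]
A NESS $\omega_\rB$ is a weak-$\ast$ limit point of the averages
$T^{-1}\int_0^T\dd t\,\omega_0\circ\tau_\rB^t$ as $T\to\infty$. For a fixed
$x_0\in\Z$, the EFP of the string $I_n:=\{x_0,\dots,x_0+n-1\}$ is
\begin{equation}
\rP(n):=\omega_\rB\Big(\prod_{x\in I_n}a(\delta_x)a^\ast(\delta_x)\Big).
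\end{equation}
\end{definition}

We will use the abbreviations
\begin{equation}
\rho_\alpha(k):=(1+\e^{-\beta_\alpha\cos k})^{-1},\qquad
c:=(1+\e^{\beta_R})^{-1}.
\end{equation}
Then $c\le\rho_\alpha<1$, and $c\le s_0\le1$ because $\|h_\alpha\|\le1$.
The reflection amplitude, the scattering states, and the bound state of the
impurity are
\begin{gather}
r(k):=\frac{-\kp}{\kp+\ii\sin k},\qquad
\psi_\pm(k,x):=\e^{\mp\ii kx}+r(k)\,\e^{\ii k|x|},\\
f_\rB(x):=\sqrt{\kp/e_\rB}\;q^{|x|},
\end{gather}
where $k\in\T$, $e_\rB:=\sqrt{1+\kp^2}$, and $q:=e_\rB-\kp\in(0,1)$. Note that
$q^{-1}=e_\rB+\kp$.

\begin{lemma}[Magnetic propagator]
\label{lem:prop}
For $x\in\Z$ and $t\in\R$, we have
$\e^{\ii th_\rB}\delta_x=g_{x,t}+\e^{\ii te_\rB}f_\rB(x)f_\rB$, where, for all
integers $z\ge0$,
\begin{equation}\label{g}
g_{x,t}(\pm z)=\intT\e^{\ii(t\cos k+kz)}\,\psi_\pm(k,x).
\end{equation}
\end{lemma}

\begin{proof}
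Let $h_\rB$ act on bounded sequences. For $0<|\zeta|\le1$, we have
\[
\big(h_\rB-\tfrac12(\zeta+\zeta^{-1})\big)\,\zeta^{|\cdot|}
=\big(\kp+\tfrac12(\zeta-\zeta^{-1})\big)\,\delta_0 .
\]
The choice $\zeta=q$ gives $h_\rB f_\rB=e_\rB f_\rB$. The choice
$\zeta=\e^{\ii k}$, together with
$(h_\rB-\cos k)\,\e^{\mp\ii k\,\cdot}=\kp\delta_0$, gives
$h_\rB\psi_\pm(k,\cdot)=\cos(k)\,\psi_\pm(k,\cdot)$. Next, for integers
$m\ge0$, the residue at $\zeta=q$ yields
\begin{equation}\label{residue}
\intT r(k)\,\e^{\ii km}
=\oint_{|\zeta|=1}\frac{\dd\zeta}{2\pi\ii}\,
\frac{-2\kp\,\zeta^m}{(\zeta-q)(\zeta+q^{-1})}
=-\frac{\kp}{e_\rB}\,q^m .
\end{equation}
Taking $m=z+|x|$, we find
\[
\delta_{\pm z}(x)=\intT\e^{\ii kz}\,\psi_\pm(k,x)+f_\rB(z)f_\rB(x).
\]
Apply the exponential series of $\ii th_\rB$ in the variable $x$. This
multiplies the integrand by $\e^{\ii t\cos k}$ and the last term by
$\e^{\ii te_\rB}$. Since the matrix of $h_\rB$ is symmetric, the left hand side
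becomes $(\e^{\ii th_\rB}\delta_{\pm z})(x)=(\e^{\ii th_\rB}\delta_x)(\pm z)$.
\end{proof}

The next lemma evaluates a reservoir density on wave packets of the form
\eqref{g}.

\begin{lemma}[Reservoir limit]
\label{lem:res}
Let $h_\N$ be the compression of $h$ to $\ell^2(\N)$, and define
$U_t:L^2(\T)\to\ell^2(\N)$ by
\[
(U_tF)(j):=\intT\e^{\ii(t\cos k+kj)}F(k).
\]
Then, for all $F,G\in L^2(\T)$ and $\rho\in C([-1,1])$,
\begin{equation}\label{res}
\lim_{t\to\infty}(U_tF,\rho(h_\N)U_tG)
=\intH\rho(\cos k)\,\overline{F(k)}\,G(k).
\end{equation}
\end{lemma}

\begin{proof}
Let first $F$ be smooth with compact support in $(-\pi,0)$, and let $t>0$. On
this support, the phase $\Phi(k):=t\cos k+kj$ satisfies $|\Phi''|\le t$ and
$\Phi'=j+t|\sin k|\ge\eta\,(j+t)$, where $\eta>0$ depends only on $F$. An
integration by parts gives
\[
|(U_tF)(j)|\le\intT\big|(F/\Phi')'\big|\le\frac{C_F}{j+t},
\]
and so $\|U_tF\|\to0$. Since $\|U_t\|\le1$ by Parseval's identity, this
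extends to every $F\in L^2(\T)$ which vanishes on $(0,\pi)$.

We may therefore change $F$ and $G$ on $(-\pi,0)$ and assume that both are odd.
The integral defining $(U_tG)(j)$ is then odd in $j\in\Z$. In particular, it
vanishes at $j=0$, whence $h_\N U_tG=U_t(G\cos)$. By polynomial approximation,
$\rho(h_\N)U_tG=U_t(G\,\rho(\cos))$. Parseval's identity for odd sequences now
gives the equality in \eqref{res} for every $t$, without the limit.
\end{proof}

\begin{thm}[NESS and NESS EFP]
\label{thm:ness}
The NESS exists and is unique. It is quasifree, and its density satisfies
$c\le s_\rB\le1$ and
\begin{align}
s_\rB(x,y)={}&\intH\Big[\rho_R(k)\,\overline{\psi_+(k,x)}\,\psi_+(k,y)
+\rho_L(k)\,\overline{\psi_-(k,x)}\,\psi_-(k,y)\Big]\nonumber\\
&+(f_\rB,s_0f_\rB)\,f_\rB(x)f_\rB(y).\label{sB}
\end{align}
Moreover, $\rP(n)=\det\Theta_n$, where $\Theta_n:=[s_\rB(x,y)]_{x,y\in I_n}$.
\end{thm}

\begin{proof}
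The state $\omega_0\circ\tau_\rB^t$ is quasifree with density
$s_t:=\e^{-\ii th_\rB}s_0\,\e^{\ii th_\rB}$, and $c\le s_t\le1$. By the
Riemann-Lebesgue lemma in the variable $\cos k$, the vectors $g_{x,t}$ tend to
zero at each site as $t\to\infty$. They are bounded in $\hh$, so they also tend
to zero weakly. Hence, by Lemma \ref{lem:prop},
\[
s_t(x,y)=(g_{x,t},s_0\,g_{y,t})+(f_\rB,s_0f_\rB)f_\rB(x)f_\rB(y)+o(1).
\]
We split the first term according to \eqref{s0}. The finite sample contributes
$o(1)$. Labeling the sites of a reservoir as $\pm(N+j)$ with $j\in\N$ turns its
Hamiltonian into $h_\N$ and, by \eqref{g}, turns $g_{x,t}$ into $U_tF$ with
$F(k)=\e^{\ii kN}\psi_\pm(k,x)$. By Lemma \ref{lem:res}, $s_t(x,y)$ converges
to the right hand side of \eqref{sB}. Thus $s_t$ converges weakly to an operator
$s_\rB$ with $c\le s_\rB\le1$.

It follows that the states $\omega_0\circ\tau_\rB^t$ converge on the monomials
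in \eqref{wick}, and hence on all of $\fA$, to the quasifree state with density
$s_\rB$. Their time averages have the same limit. The formula for $\rP(n)$ is
\eqref{wick} with $f_i=g_i=\delta_{x_0+i-1}$.
\end{proof}

\section{NESS correlation asymptotics}
\label{sec:asymptotics}

We write $\hat v(k):=\sum_xv(x)\e^{\ii kx}$ for $v\in\hh$, and
$b_m:=\intT b(k)\e^{-\ii km}$ for the Fourier coefficients of a function $b$ on
$\T$. The transmission probability is
\begin{equation}
\sigma_\rB(k):=\frac{\sin^2k}{\sin^2k+\kp^2}=|1+r(k)|^2=1-|r(k)|^2,
\end{equation}
and the Toeplitz symbol is
\begin{equation}\label{symbol}
\vi:=\begin{cases}
\sigma_\rB\,\rho_L+(1-\sigma_\rB)\rho_R&\text{on }[0,\pi],\\
\rho_R&\text{on }[-\pi,0].
\end{cases}
\end{equation}
It satisfies $c\le\vi<1$. Let $L$ be the operator on $\hh$ with entries
$L(x,y):=\vi_{x-y}$, so that $\widehat{Lv}=\vi\,\hat v$. We first compare
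$s_\rB$ with $L$.

\begin{proposition}[Correlation structure]
\label{prop:struct}
For every $x_0\in\Z$, the following sums are finite,
\begin{equation}
M_1:=\sum_{m\in\Z}|m|\,|\vi_m|,\qquad
M_2:=\sum_{x,y\ge x_0}|s_\rB(x,y)-\vi_{x-y}|.
\end{equation}
\end{proposition}

\begin{proof}
The symbol is smooth on both closed half circles, and it belongs to $C^1(\T)$
because $\sigma_\rB$ has double zeros at $0$ and $\pi$. Three integrations by
parts give $\vi_m=\mO(|m|^{-3})$, so $M_1<\infty$.

For $x,y\ge0$, the definition of $\psi_\pm$ gives
\begin{align*}
\overline{\psi_-(k,x)}\,\psi_-(k,y)&=\sigma_\rB\,\e^{-\ii k(x-y)},\\
\overline{\psi_+(k,x)}\,\psi_+(k,y)&=(1-\sigma_\rB)\,\e^{-\ii k(x-y)}
+\bar r\,\e^{-\ii k(x+y)}+\e^{\ii k(x-y)}+r\,\e^{\ii k(x+y)}.
\end{align*}
We insert this into \eqref{sB} and substitute $k\to-k$ in the last two terms.
Since $\rho_R$ is even and $r(-k)=\bar r(k)$, we obtain
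\begin{equation}
s_\rB(x,y)-\vi_{x-y}=(\rho_R\,\bar r)_{x+y}
+(f_\rB,s_0f_\rB)f_\rB(x)f_\rB(y).
\end{equation}
This is absolutely summable over $x,y\ge0$ because
$\rho_R\,\bar r\in C^\infty(\T)$ and $q<1$.

If $x_0<0$, finitely many rows and columns remain. As $s_\rB-L$ is selfadjoint,
it suffices to treat one row $x$. Since $r(0)=r(\pi)=-1$, we have
$\psi_\pm(0,x)=\psi_\pm(\pi,x)=0$. For $y>0$, the integral in \eqref{sB} is
therefore a sum of terms $\int_0^\pi\dd k\,F(k)\e^{\pm\ii ky}$, where $F$ is
smooth, independent of $y$, and zero at both endpoints. Two integrations by
parts give $s_\rB(x,y)=\mO(y^{-2})$, so $M_2<\infty$.
\end{proof}

The following inequality takes the place of Toeplitz theory. Its proof uses
only that $\vi$ is bounded and $\vi\ge c$.

\begin{lemma}[Determinant inequality]
\label{lem:det}
Let $I\subset\Z$ have $n$ elements, and let $\Theta\ge c$ be a selfadjoint
operator on the subspace $\ell^2(I)$ of $\hh$. Then
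\begin{equation}\label{det}
\Big|\log\det\Theta-n\intT\log\vi(k)\Big|
\le\frac1c\sum_{y\in I}\|(\Theta-L)\delta_y\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_n$ be an orthonormal basis of $\ell^2(I)$ with
$\Theta v_j=\lambda_jv_j$. By Parseval's identity in $L^2(\T)$ and in
$\ell^2(I)$,
\[
\intT|\hat v_j(k)|^2=1,\qquad \sum_{j=1}^n|\hat v_j(k)|^2=n .
\]
Take \eqref{tangent} with $\lambda=\lambda_j$ and $\mu=\vi(k)$, multiply by
$|\hat v_j(k)|^2$, integrate over $k$, and sum over $j$. If $\Delta$ denotes
the expression inside the absolute value in \eqref{det}, the result is
\[
\sum_{j=1}^n\big(\Theta^{-1}v_j,(\Theta-L)v_j\big)\le\Delta\le
\sum_{j=1}^n\big(L^{-1}v_j,(\Theta-L)v_j\big).
\]
Both sums are traces of sesquilinear forms on $\ell^2(I)$, so we may replace
the basis $\{v_j\}$ by $\{\delta_y\}_{y\in I}$. The Cauchy-Schwarz inequality
and $\|\Theta^{-1}\|,\|L^{-1}\|\le1/c$ then give \eqref{det}.
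\end{proof}

We come to the main theorem of \cite{A}, which we state together with the
matching lower bound. As in \cite{A}, the rate is expressed through
$\hat s_{-,\alpha}(k):=\frac12(1-\tanh[\frac12\beta_\alpha\cos k])$.

\begin{thm}[Exponential decay]
\label{thm:decay}
Let $\kp>0$, $N\ge0$, $x_0\in\Z$, and $0<\beta_L\le\beta_R<\infty$. Set
$\Gamma:=\Gamma_R+\Gamma_\rB$, where
\begin{align}
\Gamma_R&:=-\frac12\intT\log[\hat s_{-,R}(k)],\label{rate1}\\
\Gamma_\rB&:=-\frac12\intT\log\big[\sigma_\rB(k)\hat s_{-,L}(k)
+(1-\sigma_\rB(k))\hat s_{-,R}(k)\big].\label{rate2}
\end{align}
Then $\Gamma>0$ and $\rP(n)=\mO(\e^{-\Gamma n})$. More precisely, with
$M:=(M_1+M_2)/c$, we have, for all $n\in\N$,
\begin{equation}\label{twosided}
\e^{-M}\,\e^{-\Gamma n}\le\rP(n)\le\e^{M}\,\e^{-\Gamma n}.
\end{equation}
\end{thm}

\begin{remark}
In the course of the proof in \cite{A}, it is also found that
$\e^{\Gamma n}\rP(n)$ converges, and the limit is written in terms of a
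Fredholm determinant and Szeg\H o's constant. We do not rederive that
expression, which is not part of the theorem. The existence of the limit, and
the additional fact that it is nonzero, are proved in
Appendix \ref{app:prefactor}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
The substitution $k\to k+\pi$ in \eqref{rate1} and \eqref{rate2} turns
$\hat s_{-,\alpha}$ into $\rho_\alpha$ and leaves $\sigma_\rB$ unchanged. All
these functions are even, so \eqref{symbol} gives
\[
\Gamma=-\intT\log\vi(k),
\]
which is positive because $\vi<1$. By Theorem \ref{thm:ness}, we can apply
Lemma \ref{lem:det} to $\Theta_n$. Bounding the $\ell^2$-norms in \eqref{det}
by $\ell^1$-norms, we get
\[
c\,|\log\rP(n)+\Gamma n|
\le\sum_{x,y\in I_n}|s_\rB(x,y)-\vi_{x-y}|
+\sum_{y\in I_n}\sum_{x\notin I_n}|\vi_{x-y}|.
\]
The first sum is at most $M_2$. Since $I_n$ is an interval, each value $m$ of
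$x-y$ occurs at most $|m|$ times in the second sum, which is thus at most
$M_1$. Both constants are finite by Proposition \ref{prop:struct}, and
\eqref{twosided} follows.
\end{proof}

\appendix

\section{Fermionic quasifree states}
\label{app:qf}

We call a state $\omega$ on $\fA$ (gauge invariant) quasifree with density $s$,
where $0\le s\le1$ is an operator on $\hh$, if
\begin{equation}\label{wick}
\omega\big(a(f_n)\cdots a(f_1)\,a^\ast(g_1)\cdots a^\ast(g_m)\big)
=\delta_{nm}\det\big[(f_i,sg_j)\big]_{i,j=1}^n
\end{equation}
for all $n,m\ge0$ and all $f_i,g_j\in\hh$. By the anticommutation relations,
these monomials span a dense subspace of $\fA$. For $n=m$ and
$f_i=g_i=\delta_{x_0+i-1}$, the monomial equals
$\prod_{x\in I_n}a(\delta_x)a^\ast(\delta_x)$.

\begin{remark}
In \cite{A}, the initial state is given in selfdual notation by the block
diagonal density $s_0\oplus(1-s_0)$. This means that
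$\omega_0(a(f)a^\ast(g))=(f,s_0g)$ and $\omega_0(a(f)a(g))=0$. Only pairings of
an annihilation with a creation operator then contribute to the Pfaffians of
\cite{A}, and their sum is the determinant in \eqref{wick}. The two definitions
of $\omega_0$ therefore agree.
\end{remark}

\section{Convergence of the prefactor}
\label{app:prefactor}

The following supplement adapts Szeg\H o's monotonicity argument with
orthogonal polynomials, see, for example, Simon \cite{S}.

\begin{proposition}[Prefactor]
As $n\to\infty$, the sequence $\e^{\Gamma n}\rP(n)$ converges to a limit in
$[\e^{-M},\e^M]$.
\end{proposition}

\begin{proof}
Let $p_1,p_2,\dots$ be obtained from $\delta_{x_0},\delta_{x_0+1},\dots$ by the
Gram-Schmidt procedure for the scalar product $(\cdot,s_\rB\,\cdot)$, and let
$l_n:=p_n(x_0+n-1)>0$. The triangular $n\times n$ matrix $V$ with columns
$p_1,\dots,p_n$ satisfies $V^\ast\Theta_nV=1$. Hence
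$\rP(n)=(l_1\cdots l_n)^{-2}$ and $VV^\ast=\Theta_n^{-1}\le1/c$. The latter
gives $\sum_j|p_j(x)|^2\le1/c$ for all $x\ge x_0$. By the Cauchy-Schwarz
inequality, the real numbers $\eps_n:=(p_n,(s_\rB-L)p_n)$ therefore satisfy
\[
\sum_{n}|\eps_n|\le\sum_{x,y\ge x_0}|s_\rB(x,y)-\vi_{x-y}|
\sum_n|p_n(x)||p_n(y)|\le\frac{M_2}{c}.
\]
Next, $|\hat p_n(k)|=|Q(\e^{-\ii k})|$ for a polynomial $Q$ with $Q(0)=l_n$.
Since $\log|Q|$ is subharmonic, the mean of $\log|\hat p_n|$ is at least
$\log l_n$. Setting $D_n:=\log\rP(n)+\Gamma n$ and $D_0:=0$, we get from
Jensen's inequality
\[
-\eps_n\ge\log(1-\eps_n)=\log\intT\vi\,|\hat p_n|^2
\ge-\Gamma+2\log l_n=D_{n-1}-D_n .
\]
Thus $D_n-\sum_{j\le n}\eps_j$ is nondecreasing. It is bounded because
$|D_n|\le M$ by \eqref{twosided}. Hence it converges, and so does $D_n$.
\end{proof}

\end{document}
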